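\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Problem}[Proposition]{Problem}
\def\FF{\mathbb F}
\def\OO{\mathbb O}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\Dfd{\mathcal D^{\mathrm{fd}}}
\def\Dc{\mathcal D^{\mathrm{c}}}
\def\ff{\mathbf f}
\def\uu{\mathbf u}
\def\bi{\boldsymbol i}
\def\bj{\boldsymbol j}
\def\bk{\boldsymbol k}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\De{\Delta}
\def\pa{\partial}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\RHOM}{RHOM}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
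\DeclareMathOperator{\height}{ht}

\begin{document}

\title[KLR algebras and small quantum groups]{Khovanov-Lauda-Rouquier Algebras and Small Quantum Groups at Prime Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify the positive half of the small quantum group at a prime root of unity in all types $A$, $D$, $E$. The category is generated by the finite dimensional modules inside the derived category of the Khovanov-Lauda-Rouquier algebra, equipped with the $p$-differential of Khovanov and Qi. Its Grothendieck group has a basis of irreducible modules, labeled by the good words in which every Lyndon factor occurs fewer than $p$ times. It follows that the conjecture of Khovanov and Qi on compact objects holds in these types modulo numerical equivalence.
\end{abstract}
\maketitle

\section{Introduction}

The algebras $R_\al$ of Khovanov and Lauda \cite{KL} and Rouquier \cite{R} categorify one half of a quantum group at a generic parameter $q$. The program of Crane and Frenkel \cite{CF}, which motivated much of this subject, requires $q$ to be a root of unity. Khovanov \cite{Kh} observed that a prime root of unity can be obtained by working in characteristic $p$ with a derivation $\pa$ such that $\pa^p=0$. Khovanov and Qi \cite{KQ} found such a derivation on $R_\al$ in the simply laced case. They proved for $\mathfrak{sl}_2$ that the compact derived category $\Dc$ categorifies the positive half $\uu$ of the small quantum group, and conjectured the same in general. Elias and Qi \cite{EQ1,EQ2} went on to treat all of quantum $\mathfrak{sl}_2$, and Stephens \cite{St} treated the positive half of quantum $\mathfrak{sl}_3$ with divided powers. We know of no such result in higher rank.

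Here we categorify $\uu$ in every type $A$, $D$, $E$ and for every prime $p$. Let $\Dfd$ be the triangulated subcategory of the derived category generated by the finite dimensional modules. We show that $\Dfd$ contains the projective modules $Re(\bi)$, although these are infinite dimensional, and that
$$
\uu\longrightarrow K_0(\Dfd),\qquad \theta_{i_1}\cdots\theta_{i_d}\longmapsto [Re(i_1,\dots,i_d)]
$$
is an isomorphism, see Theorem~\ref{TMain}.

The proof rests on the classification of Kleshchev and Ram \cite{KR}, who obtain the irreducible modules as heads of products of cuspidal modules $L_\be$ and label them by good words. We prove that the $p$th power of every cuspidal module vanishes in the derived category (Theorem~\ref{TPower}). This lifts the vanishing of the $p$th powers of the root vectors, which for non-simple roots does not follow from the Serre relations. As a result, the good words in which every Lyndon factor occurs fewer than $p$ times label a basis of $K_0(\Dfd)$. The characters of the irreducible modules depend on $p$ \cite{W} and are unknown, but we do not need them. The main difficulty is that induction preserves acyclicity in its first argument only.

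We do not prove the conjecture of Khovanov and Qi in its original form. The category $\Dc$ is obtained from the modules $Re(\bi)$ by taking cones and direct summands, and we do not know whether it coincides with $\Dfd$. For $\Dc$ we prove that the quotient of $K_0(\Dc)$ by the classes orthogonal to all finite dimensional modules is the algebra $\uu$, see Corollary~\ref{CCompact}.

\section{Preliminaries}

\subsection{Cartan datum and words}
Let $I$ be the set of vertices of an oriented Dynkin diagram of type $A$, $D$ or $E$. Put $i\cdot i=2$, $i\cdot j=-1$ for neighbors, and $i\cdot j=0$ otherwise. We identify $I$ with the set of simple roots, and write $\Phi_+\subset Q_+=\Z_{\geq0}[I]$ for the set of positive roots. A word $\bi=(i_1,\dots,i_d)$ has weight $|\bi|=i_1+\dots+i_d$. If $\bi=\bj\bk$, we call $\bj$ a {\em prefix} of $\bi$.

\subsection{Ground rings}
Fix a prime $p$ and a field $\FF$ of characteristic $p$. Put
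$$
\A=\Z[q,q^{-1}],\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \OO=\A/([p]).
$$
In $\OO$ the elements $[1],\dots,[p-1]$ are invertible, $q^{2p}=1$, and $[p-n]=-q^p[n]$ for all $n\in\Z$. All modules are graded, and $\HOM$, $\END$, $\EXT$ include maps of all degrees.

\subsection{Differentials}
We follow \cite{Kh,Qi}. Let $H=\FF[\pa]/(\pa^p)$, where $\pa$ is primitive of degree $2$. An $H$-module is {\em acyclic} if it is free, or equivalently if $\ker\pa=\operatorname{im}\pa^{p-1}$. We use three elementary facts.
\begin{itemize}
\item If two terms of a short exact sequence are acyclic, so is the third.
\item The tensor product of an acyclic module with any $H$-module is acyclic.
\item A module is acyclic if it has a descending filtration with acyclic quotients which reaches zero in each degree.
\end{itemize}

Let $A$ be a graded algebra with a derivation $\pa$ of degree $2$ such that $\pa^p=0$. A {\em connection} on an $A$-module $M$ is a linear map $\nabla$ of degree $2$ with $\nabla(av)=\pa(a)v+a\nabla(v)$. Two connections differ by an endomorphism of degree $2$, and $\nabla^p$ is an endomorphism of degree $2p$. If $\nabla^p=0$, we call $\nabla$ a {\em differential} and $M$ a {\em $p$-DG module}. For $p$-DG modules, $\HOM_A(M,N)$ is an $H$-module. A map is {\em closed} if it commutes with the differentials.

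If $z$ is an operator with $[\nabla,z]=z^2$ and $c\in\FF$, then Jacobson's formula gives
\begin{equation}\label{EJac}
(\nabla+cz)^p=\nabla^p+(c^p-c)z^p.
\end{equation}

The derived category $\D(A)$ of $p$-DG modules is triangulated. Acyclic modules are zero in it, and short exact sequences give distinguished triangles. We denote by $\Dfd(A)$ the smallest strictly full triangulated subcategory containing the finite dimensional modules. The category $\Dc(A)$ of compact objects is the smallest thick subcategory containing the degree shifts of $A$. The graded dimension identifies $K_0(\Dfd(\FF))=K_0(\Dc(\FF))$ with $\OO$.

\section{Khovanov-Lauda-Rouquier algebras with a differential}

\subsection{The definition}
Let $Q_{ij}(u,v)$ be $0$ if $i=j$, $1$ if $i\cdot j=0$, $v-u$ if $i\to j$, and $u-v$ if $j\to i$. For $\al\in Q_+$ of height $d$, the algebra $R_\al$ is generated by orthogonal idempotents $e(\bi)$, $|\bi|=\al$, with sum $1$, and by $y_1,\dots,y_d$, $\psi_1,\dots,\psi_{d-1}$. The $y_r$ commute with each other and with the $e(\bi)$. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$. The remaining relations are
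\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r^2e(\bi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bi),\\
(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_r,i_{r+2}}\,\tfrac{\partial Q_{i_r,i_{r+1}}}{\partial u}\,e(\bi).
\end{gather*}
We have $\deg y_r=2$ and $\deg\psi_re(\bi)=-i_r\cdot i_{r+1}$. Put $R=\bigoplus_\al R_\al$. We call $\bi$ a {\em word of} a module $M$ if $e(\bi)M\neq0$.

Up to the signs in the presentation, the following is the differential $\pa_1$ of \cite{KQ}.

\begin{Lemma}\label{LDiff}
The algebra $R_\al$ has a derivation $\pa$ with $\pa^p=0$ such that
$$
\pa e(\bi)=0,\qquad \pa y_r=y_r^2,\qquad \pa(\psi_re(\bi))=-\big(\delta_{i_r,i_{r+1}}+(i_r\cdot i_{r+1})y_r\psi_r\big)e(\bi).
$$
\end{Lemma}
\begin{proof}
By \cite{KL,R}, $R_\al$ acts faithfully on $\bigoplus_{\bi}\FF[y_1,\dots,y_d]1_{\bi}$. Here $\psi_re(\bi)$ acts as $(y_r-y_{r+1})^{-1}(s_r-1)$ if $i_r=i_{r+1}$, as $(y_{r+1}-y_r)s_r$ if $i_{r+1}\to i_r$, and as $s_r$ otherwise. On the summand $\bi$ put
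\begin{equation}\label{ED}
D=\sum_s\Big(y_s^2\frac{\partial}{\partial y_s}+c_sy_s\Big),\qquad c_s=\#\{r<s\mid i_r=i_s\}-\#\{r<s\mid i_r\to i_s\}.
\end{equation}
The commutators of $D$ with the generators are given by the stated formulas, and $D^p=0$ by (\ref{EJac}).
\end{proof}

For $t\in\Z$, let $\FF[y]_t$ be the module $R_i=\FF[y]$ with the differential $y^m\mapsto(m+t)y^{m+1}$. It is acyclic if and only if $t\equiv1\pmod p$.

We write $\Dfd=\bigoplus_\al\Dfd(R_\al)$ and $\Dc=\bigoplus_\al\Dc(R_\al)$. Their Grothendieck groups are $\OO$-modules. An object $M\in\Dfd$ has a character $\ch M=\sum_{\bi}[e(\bi)M]\,\bi$ with coefficients in $\OO$. If $M$ is finite dimensional, this is the image of its $q$-character.

\subsection{Induction and restriction}
The embedding of $R_\al\otimes R_\be$ into $R_{\al+\be}$ commutes with $\pa$. So the restriction $\Res_{\al,\be}$ and the induction product $M\circ N$ make sense for $p$-DG modules.

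Let $d=\height\al$ and $f=\height\be$. By the basis theorem \cite{KL,R},
$$
M\circ N=\bigoplus_w\psi_w\otimes(M\boxtimes N),
$$
where $w$ runs over the shuffles, i.e.\ the shortest representatives of $S_{d+f}/(S_d\times S_f)$. Let $F_l$ be the sum of the terms with $\ell(w)\leq l$.

\begin{Lemma}\label{LLeft}
Let $M$ and $N$ be $p$-DG modules.
\begin{enumerate}
\item[{\rm(i)}] For $v\in e(\bi)M\otimes e(\bj)N$ we have
$$
\pa(\psi_w\otimes v)\equiv\psi_w\otimes(\pa+\lambda)v\pmod{F_{\ell(w)-1}},\qquad
\lambda=-\sum_{w(r)>w(d+s)}(i_r\cdot j_s)\,y_{d+s},
$$
where $1\leq r\leq d$ and $1\leq s\leq f$.
\item[{\rm(ii)}] If $M$ is acyclic, then $M\circ N$ is acyclic.
\end{enumerate}
\end{Lemma}
\begin{proof}
A product of generators containing at most $l$ of the $\psi$'s maps $1\otimes(M\boxtimes N)$ into $F_l$. So we may discard all terms with fewer than $\ell(w)$ crossings, and dots slide freely through crossings. Differentiating a crossing of $\psi_w$ puts a dot on its upper left end. That end always belongs to the strand coming from $N$, which gives (i).

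By (i), $M\circ N$ has a finite filtration whose quotients are sums of spaces $e(\bi)M\otimes e(\bj)N$ with the operator $\pa\otimes1+1\otimes(\pa+\lambda)$. We have $(\pa+\lambda)^p=0$ by (\ref{EJac}). So each of these spaces is a tensor product of $H$-modules with acyclic first factor.
\end{proof}

In particular, $M\mapsto M\circ N$ defines a triangulated functor of derived categories. There is no such statement for the second argument. For example, if $i\cdot j=-1$, then the product of $R_i$ and the acyclic $R_j$-module $\FF[y]_1$ is not acyclic.

\subsection{Irreducible modules}

\begin{Lemma}\label{LIrr}
Every irreducible $R_\al$-module $L$ has a unique connection, and it is a differential. Every finite dimensional $p$-DG module has a $p$-DG filtration whose quotients are irreducible over $R_\al$. A $p$-DG module $M$ which, as an $R_\al$-module, is a finite direct sum of shifts of $L$ is isomorphic to $L\otimes\HOM(L,M)$.
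\end{Lemma}
\begin{proof}
We have $\END(L)=\FF$ by \cite[\S3.2]{KL}. So a connection is unique and has zero $p$th power.

For existence we use induction on the height. The one-dimensional $R_i$-module $L_i$ has the zero differential. Choose $i$ with which some word of $L$ ends, and let $m$ be maximal such that a word of $L$ ends with $i^m$. Let $e$ be the sum of all $e(\bj\,i^m)$. By \cite[\S3.2]{KL}, $L$ is the head of $M=L'\circ L_i^{\circ m}$ for an irreducible $L'$, and $e$ kills the radical of $M$. So this radical is $\{v\mid eR_\al v=0\}$. By induction $M$ is a $p$-DG module. Its radical is $\pa$-stable, since $ex\,\pa v=\pa(exv)-e\,\pa(x)v$.

If $M\neq0$ is finite dimensional, then some $H$-module $\HOM(L,M)$ is non-zero, and so contains a non-zero closed map. This gives the filtration. The last isomorphism is evaluation.
\end{proof}

\section{Quantum groups and standard modules}

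No differentials appear in this section.

\subsection{The algebras $\ff$ and $\uu$}
Let $\ff$ be Lusztig's $\A$-algebra generated by the divided powers $\theta_i^{(n)}$, see \cite{Lu}. By \cite{KL}, see also \cite[\S4.3]{KR}, there is a pairing of $\ff$ with the Grothendieck group $[\Rep R]$ of finite dimensional modules which is perfect in each weight and satisfies
\begin{equation}\label{EPair}
(\theta_{i_1}\cdots\theta_{i_d},[M])=\dim_q e(\bi)M,\qquad (xx',[M])=(x\otimes x',[\Res M]).
\end{equation}
The {\em positive half of the small quantum group} is the $\OO$-subalgebra $\uu\subset\OO\otimes_\A\ff$ generated by the $\theta_i$.

\subsection{Cuspidal and standard modules}
A reduced expression for the longest element of the Weyl group gives a {\em convex order} $<$ on $\Phi_+$ and root vectors $r_\be\in\ff$. A sum of roots $\leq\be$ is a multiple of $\be$ only if all its terms equal $\be$.

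A {\em root partition} is a tuple $\pi=(\be_1^{n_1},\dots,\be_m^{n_m})$ with $\be_1>\dots>\be_m$. It gives the PBW monomial $r_\pi=r_{\be_1}^{(n_1)}\cdots r_{\be_m}^{(n_m)}$. We call $\pi$ {\em restricted} if all $n_k<p$. For root partitions of the same weight, $\sigma<\pi$ means that $\sigma$ is lexicographically smaller when read from the left and larger when read from the right.

The lexicographic order on good Lyndon words is a convex order. For this order, root partitions correspond to good words, and the $n_k$ are the multiplicities of the Lyndon factors. The next theorem goes back to \cite{KR} in that case. The general form is in \cite{McN} and \cite[\S2]{BKM}, see also \cite{Ka}.

\begin{Theorem}\label{TCusp}
For each $\be\in\Phi_+$ there is an irreducible {\em cuspidal} $R_\be$-module $L_\be$, depending only on $r_\be$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The weight of a proper prefix of a word of $L_\be$ is a sum of roots $<\be$.
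\item[{\rm(ii)}] The modules $L_\be^{\circ n}$ are irreducible. A suitable shift $\bar\De(\pi)$ of $L_{\be_1}^{\circ n_1}\circ\dots\circ L_{\be_m}^{\circ n_m}$ has an irreducible head $L(\pi)$, and its other composition factors are shifts of $L(\sigma)$ with $\sigma<\pi$. The $L(\pi)$ are all the irreducible modules up to shift.
\item[{\rm(iii)}] $(r_\pi,[\bar\De(\sigma)])=\delta_{\pi,\sigma}$.
\end{enumerate}
\end{Theorem}

\subsection{Divided powers of root modules}
From here to the end of Section~\ref{SPower} we ignore degree shifts. Let $C_{n\be}$ be the quotient of $R_{n\be}$ by the ideal generated by the $e(\bi)$ which kill $L_\be^{\circ n}$. Its only irreducible module is $L_\be^{\circ n}$. Let $\De_\be^{(n)}$ be the projective cover of this module over $C_{n\be}$, and put
$$
\De_\be=\De_\be^{(1)},\qquad \De(\pi)=\De_{\be_1}^{(n_1)}\circ\dots\circ\De_{\be_m}^{(n_m)}.
$$

\begin{Theorem}\label{TBKM}{\rm\cite[\S3]{BKM}}
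\begin{enumerate}
\item[{\rm(i)}] $\dim_q\De_\be=\dim_qL_\be/(1-q^2)$, and $\END(\De_\be)=\FF[z]$ with $\deg z=2$.
\item[{\rm(ii)}] $\De_\be^{\circ n}$ is a direct sum of $n!$ copies of $\De_\be^{(n)}$. Its endomorphism algebra is the nil Hecke algebra, with polynomial subalgebra $\END(\De_\be)^{\otimes n}=\FF[z_1,\dots,z_n]$.
\item[{\rm(iii)}] $\De(\pi)$ has head $L(\pi)$ and class $r_\pi$. Every finitely generated projective $R$-module has a finite filtration by modules $\De(\pi)$, and $\EXT^1(\De(\pi),\De(\sigma))=0$ unless $\pi<\sigma$.
\end{enumerate}
\end{Theorem}

Let $\Lambda_n\subset\FF[z_1,\dots,z_n]$ be the ring of symmetric polynomials, with elementary generators $e_1,\dots,e_n$. A homomorphism $\ell:\Z[I]\to\Z$ gives a central element $y_\ell=\sum_{\bi,r}\ell(i_r)y_re(\bi)$ of each $R_\al$.

\begin{Lemma}\label{LDiv}
\begin{enumerate}
\item[{\rm(i)}] $\De_\be\cong L_\be\otimes\FF[z]$, where $y_r$ acts as $y_r+z$. We normalize $z$ in this way.
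\item[{\rm(ii)}] $\Res_{k\be,(n-k)\be}\De_\be^{(n)}\cong\De_\be^{(k)}\boxtimes\De_\be^{(n-k)}$.
\item[{\rm(iii)}] Restriction to $\De_\be^{\boxtimes n}$ identifies $\END(\De_\be^{(n)})$ with $\Lambda_n$. The module $\De_\be^{(n)}$ is free over $\Lambda_n$, its quotient by $(e_1,\dots,e_n)$ is $L_\be^{\circ n}$, and $y_\ell$ acts on it as $\ell(\be)e_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The relations are invariant under adding $z$ to all $y_r$, so $L_\be\otimes\FF[z]$ is a $C_\be$-module. Central elements of positive degree kill $L_\be$, so $y_\ell$ acts as $\ell(\be)z$. Taking $\ell(\be)=1$, we see that the head is $L_\be$. Hence this module is a quotient of $\De_\be$, and (i) follows by comparing graded dimensions.

By Theorem~\ref{TCusp}(i) and convexity, the restriction in (ii) takes $C_{n\be}$-modules to $C_{k\be}\otimes C_{(n-k)\be}$-modules. Under the Morita equivalences $\HOM(\De_\be^{\circ n},-)$ it becomes restriction for nil Hecke algebras, and $\De_\be^{(n)}$ becomes the polynomial representation. This gives (ii) and the first claim of (iii). The other claims follow since $\De_\be^{(n)}$ is a summand of $\De_\be^{\circ n}$, which is free over $\FF[z_1,\dots,z_n]$ with fiber $L_\be^{\circ n}$.
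\end{proof}

\subsection{Consecutive roots}
We will argue by induction on the height for all convex orders at once.

\begin{Lemma}\label{LTriple}
Fix a convex order and a non-simple root $\al$. There is a convex order with the same $r_\al$ in which $\al=\be+\ga$ for three consecutive roots $\be>\al>\ga$. In that order $r_\al=r_\ga r_\be-q\,r_\be r_\ga$.
\end{Lemma}
\begin{proof}
Connect the order to its opposite by braid moves. A move either exchanges two consecutive orthogonal roots or reverses three consecutive roots $\delta,\delta+\delta',\delta'$. By the braid relations \cite[\S39.2]{Lu}, it changes no root vector except the middle one in the second case.

Write $\al$ as a sum of two positive roots. Their order is reversed by some move, and that move has $\al$ in the middle. Stop just before the first move with $\al$ in the middle. The formula for $r_\al$ is the formula in type $A_2$, transported by a braid group operator.
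\end{proof}

Fix consecutive roots $\be>\al>\ga$ with $\al=\be+\ga$. Let $\epsilon_k$ be the sum of the $e(\bi)$ such that $\bi$ has a prefix of weight $k\be$, and let $\Res_k$ be the corresponding restriction functor. Put $\pi_k=(\be^k,\al^{n-k},\ga^k)$.

\begin{Lemma}\label{LFilt}
Let $n\geq1$, $V=\De_\ga^{(n)}\circ\De_\be^{(n)}$ and $V_k=R\epsilon_kV$. Then $V=V_0\supset V_1\supset\dots\supset V_{n+1}=0$, and the following hold.
\begin{enumerate}
\item[{\rm(i)}] $V_0/V_1\cong\De_\al^{(n)}$.
\item[{\rm(ii)}] Let $1\leq k\leq n$, and let $w$ be the shuffle which moves the first $k\height\be$ strands of the second factor to the far left. Then $\epsilon_kF_{\ell(w)-1}=0$, and $\psi_w$ induces an isomorphism
$$
\De_\be^{(k)}\boxtimes W\xrightarrow{\ \sim\ }\Res_kV,\qquad W=\De_\ga^{(n)}\circ\De_\be^{(n-k)}.
$$
\item[{\rm(iii)}] The map in {\rm(ii)} induces an isomorphism $\De_\be^{(k)}\circ(W/R\epsilon_1W)\xrightarrow{\sim}V_k/V_{k+1}$.
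\end{enumerate}
\end{Lemma}
\begin{proof}
There are an element $x$ of the Weyl group and neighbors $i,j\in I$ such that $\ga=x(i)$, $\be=x(j)$, and the roots $<\ga$ are the positive roots made negative by $x^{-1}$. Transporting by $x$ a dominant form which vanishes on $i$ and $j$ only, we get a linear form $\vartheta$ which is negative on the roots $<\ga$, zero on $\ga,\al,\be$, and positive on the roots $>\be$.

Let $\C$ be the category of modules $M$ such that every word $\bi$ of $M$ has $\vartheta(|\bi|)=0$, and $\vartheta(|\bj|)\leq0$ for every prefix $\bj$ of $\bi$. It is closed under $\circ$, and under restriction to weights on which $\vartheta$ vanishes. By Theorem~\ref{TCusp}, $L(\pi)\in\C$ if and only if all parts of $\pi$ lie in $\{\be,\al,\ga\}$. So the non-zero modules in $\C$ have weights in $\Z_{\geq0}\be+\Z_{\geq0}\ga$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $M,N\in\C$. If a prefix of a word of $M\circ N$ has weight in $\Z\be$, then it is a shuffle of prefixes from $M$ and $N$ with weights in $\Z\be$. The same holds for $\ga$.
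\end{itemize}

For $M\in\C$, the module $\Res_{n\ga,n\be}M$ is a $C_{n\ga}\otimes C_{n\be}$-module. So $V$ is projective in $\C$ by Frobenius reciprocity. The root partitions of $n\al$ occurring in $\C$ are $\pi_0<\dots<\pi_n$, and they form a lower set. By Theorem~\ref{TBKM}(iii), $V$ therefore has a descending filtration whose $k$th quotient is a direct sum of copies of $\De(\pi_k)$.

Write $\De(\pi_l)=\De_\be^{(l)}\circ Y_l$. By convexity, no non-empty prefix of a word of $Y_l$ has weight in $\Z\be$. So $(*)$ and the Mackey theorem \cite[Proposition 2.18]{KL} give
\begin{equation}\label{ERes}
\Res_k\De(\pi_l)\cong
\begin{cases}
\De_\be^{(k)}\boxtimes\big(\De_\be^{(l-k)}\circ Y_l\big)&\text{if }l\geq k,\\
0&\text{if }l<k.
\end{cases}
\end{equation}
For $l\geq k$ this subspace generates $\De(\pi_l)$. Hence the $k$th term of the filtration is $V_k$.

No non-empty prefix of a word of $\De_\ga^{(n)}$ has weight in $\Z\be$ either. By $(*)$, the only shuffles contributing to $\epsilon_kV$ are those which bring the first $k\height\be$ strands of the second factor to the far left. The shortest of them is $w$. So (ii) follows from the Mackey theorem and Lemma~\ref{LDiv}(ii).

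By (\ref{ERes}), $\Res_kV_{k+1}$ is the submodule of $\Res_kV$ generated by the image of $1\otimes\epsilon_1$. Thus $\Res_k(V_k/V_{k+1})=\De_\be^{(k)}\boxtimes(W/R\epsilon_1W)$. By (\ref{ERes}) with $l=k$, the module $V_k/V_{k+1}$ is induced from this restriction. This proves (iii).

The number of copies of $\De_\al^{(n)}$ in $V_0/V_1$ is $\dim\HOM(V,L_\al^{\circ n})$, which is the length of $\Res_{n\ga,n\be}L_\al^{\circ n}$. For $n=1$ it equals $1$, because $r_\ga r_\be=r_\al+q\,r_\be r_\ga$. So $\Res_{\ga,\be}L_\al\cong L_\ga\boxtimes L_\be$. For general $n$, by $(*)$, each copy of $L_\al$ must contribute exactly $\ga$ to a prefix of weight $n\ga$. Hence $\Res_{n\ga,n\be}L_\al^{\circ n}\cong L_\ga^{\circ n}\boxtimes L_\be^{\circ n}$ is irreducible, which proves (i).
\end{proof}

\section{Powers of cuspidal modules}\label{SPower}

\subsection{Differentials on divided powers}
The derivation $\pa$ descends to $C_{n\be}$, since it kills the $e(\bi)$. For a homogeneous idempotent $\varepsilon$, the map $x\mapsto\pa(x)\varepsilon$ is a connection on $C_{n\be}\varepsilon$. So $\De_\be^{(n)}$ has a connection.

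If $\ell(\be)=1$, then $y_\ell$ and $\pa y_\ell$ act on $\De_\be$ as $z$ and $z^2$. Hence $[\nabla,z]=z^2$ for every connection $\nabla$ on $\De_\be$. By restriction, every connection on $\De_\be^{(n)}$ induces on $\Lambda_n$ the derivation $\sum_rz_r^2\,\partial/\partial z_r$.

\begin{Lemma}\label{LKoszul}
Let $\nabla$ be a differential on $M=\De_\be^{(p)}$.
\begin{enumerate}
\item[{\rm(i)}] If $L_\be^{\circ p}$ is acyclic, then $(M,\nabla)$ is acyclic.
\item[{\rm(ii)}] If $(M,\nabla+te_1)$ is acyclic for all $t\in\Z$, then $L_\be^{\circ p}$ is acyclic.
\end{enumerate}
\end{Lemma}
\begin{proof}
The submodules $(\Lambda_p)_{\geq m}M$ are $\nabla$-stable, and their successive quotients are finite sums of copies of $L_\be^{\circ p}$. So (i) follows from Lemma~\ref{LIrr}.

For (ii), note that $[\nabla,e_k]=e_1e_k-(k+1)e_{k+1}$, where $e_{p+1}=0$. Let $U$ be the $H$-module with basis $u_1,\dots,u_p$ and $\pa u_k=-(k+1)u_{k+1}$, where $u_{p+1}=0$. By Lemma~\ref{LDiv}(iii), the Koszul complex $M\otimes\bigwedge^\bullet U$ defined by $u_k\mapsto e_k$ is a resolution of $L_\be^{\circ p}$. Its maps are closed if we give its $t$th term the differential of $(M,\nabla+te_1)\otimes\bigwedge^tU$. All terms are then acyclic, and so is $L_\be^{\circ p}$.
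\end{proof}

\begin{Lemma}\label{LNorm}
Suppose that $\De_\be$ is acyclic for some differential $\nabla_1$. Then there are differentials $\nabla_n$ on $\De_\be^{(n)}$, $n\geq1$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For $1\leq k\leq n$, the restriction of $\nabla_n$ to $\De_\be^{(k)}\boxtimes\De_\be^{(n-k)}$ is $\nabla_k\otimes1+1\otimes\nabla'$ for some differential $\nabla'$.
\item[{\rm(ii)}] $(\De_\be^{(n)},\nabla_n)$ is acyclic for $1\leq n<p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Any connection on $\De_\be^{(n)}$ restricts on $\De_\be^{\boxtimes n}$ to the tensor product of connections $\nabla_1+c_rz_r$ with $c_r\in\FF$. By adding a multiple of $e_1$ we get a unique connection $\nabla_n$ with $c_1=0$. By (\ref{EJac}), $\nabla_n^p=\sum_r(c_r^p-c_r)z_r^p$. This polynomial is symmetric and does not involve $z_1$, so it is zero. Thus $\nabla_n$ and all $\nabla_1+c_rz$ are differentials. Property (i) follows from uniqueness.

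Let $T=(\De_\be,\nabla_1+c_1z)\circ\dots\circ(\De_\be,\nabla_1+c_nz)$. It is acyclic by Lemma~\ref{LLeft}(ii). By Frobenius reciprocity, $\HOM(T,\De_\be^{(n)})$ is $\FF[z_1,\dots,z_n]$ with the differential $\sum_rz_r^2\,\partial/\partial z_r$. As an $R$-module, $T$ is a sum of copies of $\De_\be^{(n)}$. So composition gives an isomorphism of $H$-modules
$$
\HOM(\De_\be^{(n)},T)\cong\HOM_{\Lambda_n}(\FF[z_1,\dots,z_n],\Lambda_n).
$$
If $n<p$, averaging over $S_n$ is a closed element of the right hand side which sends $1$ to $1$. Hence $\De_\be^{(n)}$ is a $p$-DG direct summand of $T$, which proves (ii).
\end{proof}

\subsection{Acyclicity of $p$th powers}

\begin{Theorem}\label{TPower}
For every convex order and every $\al\in\Phi_+$:
\begin{enumerate}
\item[{\rm(i)}] $\De_\al$ is acyclic for some differential;
\item[{\rm(ii)}] $L_\al^{\circ p}$ is acyclic.
\end{enumerate}
\end{Theorem}
\begin{proof}
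We use induction on $\height\al$. Let $\al$ be simple. For (i), take $\FF[y]_1$. By (\ref{ED}), the polynomial representation $\De_\al^{(p)}$ with the differential $D+te_1$ is the $H$-module $\FF[y]_t\otimes\FF[y]_{t+1}\otimes\dots\otimes\FF[y]_{t+p-1}$. One of these factors is acyclic, so Lemma~\ref{LKoszul}(ii) gives (ii).

Let $\al$ be non-simple. Both statements depend only on $L_\al$. So by Lemma~\ref{LTriple} we may assume that $\al=\be+\ga$ with $\be>\al>\ga$ consecutive. By induction and Lemma~\ref{LNorm}, we have differentials $\nabla_k^\be$ and $\nabla_k^\ga$ on the divided powers. By Lemmas~\ref{LNorm}(ii) and \ref{LKoszul}(i),
\begin{equation}\label{EAc}
(\De_\be^{(k)},\nabla_k^\be)\ \text{ is acyclic for }1\leq k\leq p.
\end{equation}

Let $n\in\{1,p\}$, and let $\nabla$ be any differential for which $\De_\ga^{(n)}$ is acyclic. By Lemma~\ref{LLeft}(ii), the module
$$
V=(\De_\ga^{(n)},\nabla)\circ(\De_\be^{(n)},\nabla_n^\be-ne_1)
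$$
is acyclic. The submodules $V_k$ of Lemma~\ref{LFilt} are $\pa$-stable, because $\pa\epsilon_k=0$.

Let $1\leq k\leq n$, and let $w$ be as in Lemma~\ref{LFilt}(ii). Since $\epsilon_kF_{\ell(w)-1}=0$, the congruence of Lemma~\ref{LLeft}(i) for $w$ is an equality in $\Res_kV$. Each strand of $\De_\be^{(k)}$ crosses all strands of $\De_\ga^{(n)}$. So $\lambda$ is the central element $y_\ell$ of $R_{k\be}$ with $\ell(j)=-n\,\ga\cdot j$. It acts on $\De_\be^{(k)}$ as $-n(\ga\cdot\be)e_1=ne_1$, and cancels the term $-ne_1$. Thus the differential on the first factor of $\Res_kV=\De_\be^{(k)}\boxtimes W$ is $\nabla_k^\be$. By Lemma~\ref{LFilt}(iii),
$$
V_k/V_{k+1}\cong(\De_\be^{(k)},\nabla_k^\be)\circ(W/R\epsilon_1W)
$$
as $p$-DG modules. This is acyclic by (\ref{EAc}) and Lemma~\ref{LLeft}(ii). Hence $V_1$ is acyclic, and so is $V/V_1\cong\De_\al^{(n)}$.

Taking $n=1$ and $\nabla=\nabla_1^\ga$ proves (i).

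For $n=p$ we may take $\nabla=\nabla_p^\ga+te_1$ with any $t\in\Z$, by Lemma~\ref{LKoszul}(i). The roots $\be,\ga$ are Weyl conjugate to two simple roots, so there is $\ell$ with $\ell(\ga)=1$ and $\ell(\be)=0$. Adding $te_1$ to $\nabla$ adds $ty_\ell$ to the differential of $V$, and therefore adds $te_1$ to the differential of $\De_\al^{(p)}$. Now (ii) follows from Lemma~\ref{LKoszul}(ii).
\end{proof}

\section{Categorification of the small quantum group}

\subsection{Restricted irreducible modules}
By (\ref{EPair}), pairing with an element of $\uu$ is a linear combination of coefficients of $\ch$. So we have a pairing $\uu\times K_0(\Dfd)\to\OO$.

\begin{Proposition}\label{PBasis}
Fix a convex order. The shifts of the $L(\pi)$ with $\pi$ restricted generate $\Dfd$ as a triangulated category, and their classes $[L(\pi)]$ form an $\OO$-basis of $K_0(\Dfd)$. The pairing $\uu\times K_0(\Dfd)\to\OO$ is perfect. In particular, $\uu$ is free of rank $p^{|\Phi_+|}$.
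\end{Proposition}
\begin{proof}
Suppose that $\pi$ has a part $\be_k$ with $n_k\geq p$. Reorder the factors of $\bar\De(\pi)$ so that $L_{\be_k}^{\circ n_k}$ comes first. The resulting module $M$ is acyclic by Theorem~\ref{TPower} and Lemma~\ref{LLeft}(ii).

At $q=1$ the shuffle product is commutative, and the irreducible characters remain linearly independent since they have distinct highest words \cite[\S7.2]{KR}. So, up to shifts, $M$ has $L(\pi)$ as a composition factor once, and its other factors are $L(\sigma)$ with $\sigma<\pi$. By Lemma~\ref{LIrr}, $L(\pi)$ lies in the triangulated subcategory generated by the shifts of these $L(\sigma)$. Induction on $\pi$ proves the first claim. By unitriangularity, the restricted $[\bar\De(\pi)]$ also span $K_0(\Dfd)$.

All root vectors lie in $\uu$, by Lemma~\ref{LTriple} and induction on the height. Since $[n]$ is invertible for $0<n<p$, we have $r_\pi\in\uu$ for restricted $\pi$. Theorem~\ref{TCusp}(iii) now shows that the restricted $[\bar\De(\pi)]$ form a basis and that $\uu\to K_0(\Dfd)^*$ is onto. This map is injective because the pairing (\ref{EPair}) is perfect.
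\end{proof}

\subsection{The Steinberg module}
Let $\mathrm{St}$ be the specialization to $\OO$ of the integral Weyl module with highest weight $(p-1)\rho$, and let $v$ be its highest vector. The algebra $\ff$ acts on it by $\theta_i\mapsto F_i$. The contravariant form on $\mathrm{St}$ satisfies $(v,v)=1$ and $(F_ix,x')=(x,E_ix')$. The following fact is classical over a field. We include a proof over $\OO$.

\begin{Lemma}\label{LSt}
The map $\uu\to\mathrm{St}$, $x\mapsto xv$, is an isomorphism, and the contravariant form on $\mathrm{St}$ is perfect.
\end{Lemma}
\begin{proof}
For neighbors $i,j$, the Serre relation gives
$$
\theta_i^{(n)}\theta_j=q^n\theta_j\theta_i^{(n)}+(\theta_i\theta_j-q\,\theta_j\theta_i)\theta_i^{(n-1)}.
$$
Hence $\theta_i^{(n)}\uu\subset\sum_m\uu\,\theta_i^{(m)}$. Also $\theta_i^{(m)}\in\uu$ for $m<p$, and $\theta_i^{(m)}v=0$ for $m\geq p$. So $\uu v$ is stable under $\ff$ and equals $\mathrm{St}$. By Weyl's formula $\mathrm{St}$ is free of rank $p^{|\Phi_+|}$, so this surjection is an isomorphism.

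It remains to show that the form is non-degenerate over each residue field $k$ of $\OO$. The algebra $k\otimes\uu$ is a finite dimensional braided Hopf algebra, so its space of integrals is one-dimensional \cite{T}. In other words, the vectors of $k\otimes\mathrm{St}$ killed by all $F_i$ form the lowest weight line. The radical of the form is stable under the $F_i$, so if it were non-zero it would contain this line. But the extremal vector of lowest weight has norm $1$.
\end{proof}

\subsection{Projective modules}
Define operators $\mathsf F_i$ on the $\OO$-span of words by
$$
\mathsf F_i(\bj)=\sum_{\bj=\bj'\bj''}[\,1+i\cdot|\bj''|\,]\ \bj'\,i\,\bj''.
$$
The map used in the next proof is the $R$-matrix of \cite{KKK}. The idea of taking its cokernel comes from the treatment of cyclotomic quotients in \cite{KK}.

\begin{Lemma}\label{LProj}
If $N\in\Dfd$, then $N\circ R_i\in\Dfd$ and $\ch(N\circ R_i)=\mathsf F_i(\ch N)$.
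\end{Lemma}
\begin{proof}
By Lemmas~\ref{LLeft} and \ref{LIrr} we may assume that $N$ is an irreducible $R_\be$-module. Let $d=\height\be$. Let $n$ be the number of letters $i$ in a word of weight $\be$, and let $a$ be the number of its letters which are neighbors of $i$. Thus $i\cdot\be=2n-a$.

Put $\varphi_re(\bi)=(\psi_ry_r-y_r\psi_r)e(\bi)$ if $i_r=i_{r+1}$, and $\varphi_re(\bi)=\psi_re(\bi)$ otherwise. By \cite[\S1.3]{KKK}, we have $\varphi_ry_s=y_{s_r(s)}\varphi_r$, and there is a homomorphism of degree $a$
$$
\Phi:\FF[y]\circ N\to N\circ\FF[y],\qquad f\otimes x\mapsto\varphi_1\cdots\varphi_d(x\otimes f).
$$
There is a similar map in the opposite direction. We have $\varphi_r^2e(\bi)=(Q_{i_r,i_{r+1}}(y_r,y_{r+1})+\delta_{i_r,i_{r+1}})e(\bi)$, and central elements of positive degree kill $N$. So both composites are $\pm y^a$. Hence $\Phi$ is injective with finite dimensional cokernel.

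By Lemma~\ref{LDiff},
$$
\pa(\varphi_re(\bi))=
\begin{cases}
(y_{r+1}-y_r)\varphi_re(\bi)&\text{if }i_r=i_{r+1},\\
y_r\varphi_re(\bi)&\text{if }i_r\cdot i_{r+1}=-1,\\
0&\text{otherwise.}
\end{cases}
$$
In $\pa(\varphi_1\cdots\varphi_d)$, the dots on the strands of $N$ add up to a central element, which kills $N$. The remaining dots give $(a-n)y$. So $\Phi$ is a closed map $\FF[y]_{a-n}\circ N\to N\circ R_i$.

Choose $m\geq0$ such that $t=a-n+m\equiv1\pmod p$. Then $\Phi y^m$ is a closed embedding of $\FF[y]_t\circ N$, which is acyclic by Lemma~\ref{LLeft}(ii). So in the derived category $N\circ R_i$ is isomorphic to the cokernel of $\Phi y^m$, which is finite dimensional.

The $q$-character of this cokernel is the expression in shuffle products
$$
\frac{\ch_qN\circ(i)-q^{a+2m}\,(i)\circ\ch_qN}{1-q^2}.
$$
Let $s=i\cdot|\bj''|$. The insertion of $i$ into $\bj'\bj''$ gets the coefficient $(q^{-s}-q^{2t+s})/(1-q^2)$, whose image in $\OO$ is $[1+s]$.
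\end{proof}

\subsection{The Grothendieck group}
We can now state the main result.

\begin{Theorem}\label{TMain}
Let the Cartan datum be of type $A$, $D$ or $E$, and let $p$ be any prime.
\begin{enumerate}
\item[{\rm(i)}] The category $\Dfd$ contains the modules $Re(\bi)$ and is stable under the functors $M\mapsto M\circ Re(\bi)$.
\item[{\rm(ii)}] There is an isomorphism of $\OO$-modules
$$
\uu\xrightarrow{\ \sim\ }K_0(\Dfd),\qquad\theta_{i_1}\cdots\theta_{i_d}\mapsto[Re(\bi)].
$$
Under it, the functor $M\mapsto M\circ Re(\bi)$ corresponds to right multiplication by $\theta_{i_1}\cdots\theta_{i_d}$.
\item[{\rm(iii)}] The classes of the irreducible modules $L(\pi)$ with $\pi$ restricted form a basis of $K_0(\Dfd)$. For a lexicographic order, these are the modules whose highest word contains every Lyndon factor fewer than $p$ times.
\end{enumerate}
\end{Theorem}
\begin{proof}
Since $Re(\bi)=R_{i_1}\circ\dots\circ R_{i_d}$, part (i) follows from Lemma~\ref{LProj}. Part (iii) is contained in Proposition~\ref{PBasis}.

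Let $\mathsf E_j$ delete the first letter of a word if this letter is $j$, and kill the word otherwise. On words of weight $\be$ we have
$$
\mathsf E_j\mathsf F_i-\mathsf F_i\mathsf E_j=\delta_{i,j}[1+i\cdot\be].
$$
On the vectors of $\mathrm{St}$ of weight $(p-1)\rho-\be$ we have
$$
E_jF_i-F_iE_j=\delta_{i,j}[p-1-i\cdot\be]=-q^p\,\delta_{i,j}[1+i\cdot\be].
$$
By Lemma~\ref{LProj}, the coefficient of $\bj$ in $\ch Re(\bi)$ is obtained by applying $\mathsf E_{j_d}\cdots\mathsf E_{j_1}\mathsf F_{i_d}\cdots\mathsf F_{i_1}$ to the empty word. Therefore
$$
\big(\theta_{j_1}\cdots\theta_{j_d},[Re(\bi)]\big)=(-q^p)^d\,\big(F_{j_1}\cdots F_{j_d}v,\ F_{i_d}\cdots F_{i_1}v\big).
$$
Reversal of monomials is an anti-automorphism of $\uu$. So by Lemma~\ref{LSt} the right hand side defines a perfect bilinear form on $\uu$, that is, an isomorphism $\uu\to\uu^*$. Proposition~\ref{PBasis} identifies $\uu^*$ with $K_0(\Dfd)$, and the last display says that $\theta_{i_1}\cdots\theta_{i_d}$ goes to $[Re(\bi)]$. The remaining claim of (ii) follows from $Re(\bj)\circ Re(\bi)=Re(\bj\bi)$.
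\end{proof}

\subsection{Compact objects}
Derived induction makes $K_0(\Dc)$ an $\OO$-algebra \cite{KQ}. For $P\in\Dc$ and $M\in\Dfd$, let $\langle[P],[M]\rangle\in\OO$ be the class of $\RHOM(P,M)$. We call $x\in K_0(\Dc)$ {\em numerically trivial} if $\langle x,[M]\rangle=0$ for all finite dimensional $M$.

\begin{Corollary}\label{CCompact}
There is a surjective homomorphism of $\OO$-algebras $\chi:K_0(\Dc)\to\uu$ with $\chi[R_i]=\theta_i$. Its kernel consists exactly of the numerically trivial classes.
\end{Corollary}
\begin{proof}
The pairing $\langle\cdot,\cdot\rangle$ is antilinear in its first argument, and the bar-involution of $\ff$ induces a ring involution of $\uu$ fixing the $\theta_i$. By Proposition~\ref{PBasis}, there is a unique $\chi(x)\in\uu$ with $\langle x,-\rangle=(\overline{\chi(x)},-)$. The map $\chi$ is $\OO$-linear and has the stated kernel. Since $\RHOM(Re(\bi),M)=e(\bi)M$, we have $\chi[Re(\bi)]=\theta_{i_1}\cdots\theta_{i_d}$. So $\chi$ is onto.

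Derived induction is left adjoint to restriction. As in Lemma~\ref{LIrr}, the restriction of a finite dimensional module has a $p$-DG filtration with quotients $L\boxtimes L'$. For compact $P,P'$ we have
$$
\RHOM(P\boxtimes P',L\boxtimes L')\cong\RHOM(P,L)\otimes\RHOM(P',L').
$$
Comparing with the second formula in (\ref{EPair}), we see that $\chi$ is multiplicative.
\end{proof}

In types $A$, $D$, $E$, the conjecture of Khovanov and Qi is thus equivalent to the injectivity of $\chi$. By Theorem~\ref{TMain}, it would follow from a positive answer to the following question.

\begin{Problem}
Is $\Dfd=\Dc$? Equivalently, is every irreducible module compact, and is $\Dfd$ closed under direct summands?
\end{Problem}

\end{document}
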